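\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Collapsibility of complexes of hypergraphs\\ via linear spans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lew proved that, in a hypergraph of rank $r$, the subfamilies with covering
number at most $p$ form a $\left(\binom{r+p}{r}-1\right)$-collapsible complex,
and the pairwise intersecting subfamilies form a
$\frac12\binom{2r}{r}$-collapsible complex. We give a short, self-contained
proof of both theorems. We represent the edges by polynomials and repeatedly
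collapse the greedy basis of the lexicographically first face.
\end{abstract}

\section{Introduction}

All complexes and hypergraphs in this note are finite. A face of a simplicial
complex $X$ is \emph{free} if exactly one maximal face contains it. An
\emph{elementary $d$-collapse} deletes a free face of size at most $d$, together
with all the faces containing it. Following Wegner \cite{wegner}, we call $X$
\emph{$d$-collapsible} if some sequence of such steps turns it into the void
complex, which has no faces at all.

We view a hypergraph $\cH$ as a family of sets, its edges. It has \emph{rank $r$}
if its largest edge has $r$ elements. Consider the two complexes
\begin{align*}
\Cov_{\cH,p}&=\{\cF\subset\cH:\ \text{some set of size at most $p$ meets every }A\in\cF\},\\
\Int_{\cH}&=\{\cF\subset\cH:\ A\cap B\neq\emptyset\text{ whenever }A,B\in\cF\}.
\end{align*}
Our purpose is to give a simpler proof of the two main theorems of \cite{lew}.

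\begin{theorem}[Lew]\label{thm:cov}
For every hypergraph $\cH$ of rank $r$ and every $p$, the complex $\Cov_{\cH,p}$
is $\left(\binom{r+p}{r}-1\right)$-collapsible.
\end{theorem}

\begin{theorem}[Lew]\label{thm:int}
For every hypergraph $\cH$ of rank $r$, the complex $\Int_{\cH}$ is
$\frac12\binom{2r}{r}$-collapsible.
\end{theorem}

As observed in \cite{lew}, neither bound can be lowered:
\begin{itemize}
\item For $\cH=\binom{[r+p]}{r}$, the complex $\Cov_{\cH,p}$ is the boundary of a
simplex with $\binom{r+p}{r}$ vertices.
\item For $\cH=\binom{[2r]}{r}$, the complex $\Int_{\cH}$ is the boundary of a
cross-polytope with $\binom{2r}{r}$ vertices.
\end{itemize}
In each case only the maximal faces are free, and their size equals the bound.

The case $p=1$ of Theorem \ref{thm:cov} is due to Matou\v{s}ek and Tancer
\cite{mt}. Lew extends their minimal exclusion sequences to arbitrary complexes,
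using a link and deletion lemma of Tancer \cite{tancer}. This bounds
collapsibility by the length of certain triangular configurations of vertices and
maximal faces. He then converts the configurations into systems of set pairs, and
applies the skew Bollob\'as theorem of Frankl \cite{frankl} and Kalai
\cite{kalai}. B{\i}y{\i}ko\u{g}lu and Civan \cite[Theorem 25 and Corollary 29]{bc}
gave another derivation of the bound by configurations, also based on Tancer's
lemma.

Our proof uses none of these results. It works directly with the definition of a
collapse, through the following criterion. Given vectors $(f_v)_{v\in V}$ in a
vector space and a set $\sigma\subset V$, write $\spn{\sigma}$ for the linear span
of $\{f_v: v\in\sigma\}$.

\begin{theorem}\label{thm:span}
Let $X\subset 2^V$ be a simplicial complex and let $(f_v)_{v\in V}$ be vectors.
Suppose that every $\sigma\in X$ satisfies:
\begin{itemize}
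\item[\textup{(a)}] $\dim\spn{\sigma}\leq d$;
\item[\textup{(b)}] if $f_v\in\spn{\sigma}$, then $\sigma\cup\{v\}\in X$.
\end{itemize}
Then $X$ is $d$-collapsible.
\end{theorem}

We apply the criterion to polynomials in a space of dimension $\binom{r+p}{r}$.
A face of $\Cov_{\cH,p}$ spans a proper subspace, and for $p=r$ a face of
$\Int_{\cH}$ spans a subspace of at most half the dimension. This accounts for
the two bounds.

Several of the ideas have earlier sources. Theorem \ref{thm:span} can also be
deduced from Lew's bound by configurations; the point here is that it has a very
short direct proof, and that it applies to both complexes with no set-pair
inequality in between. Collapsing at an extremal face goes back to \cite{wegner},
and a lexicographic order of collapses appears in \cite{mt}. The intervals that we
remove are of the kind familiar from basis activities in matroids
\cite{crapo,bjorner}. Encoding disjointness by multilinear algebra is an idea of
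Lov\'asz \cite{lovasz}, and the use of resultants for this purpose is due to
Blokhuis \cite{blokhuis}, who gave such a proof of Bollob\'as's theorem.

Section \ref{sec:span} contains the proof of Theorem \ref{thm:span}, and Section
\ref{sec:hyp} the proofs of Theorems \ref{thm:cov} and \ref{thm:int}. Section
\ref{sec:more}, which is not needed for these, recovers two further results of
\cite{lew} by the same arguments.

\section{A linear bound on collapsibility}\label{sec:span}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Order $V$ linearly, and write $\sigma_{<v}=\{u\in\sigma: u<v\}$. We prove the
theorem with (b) replaced by the weaker condition
\begin{itemize}
\item[(b$'$)] if $f_v\in\spn{\sigma_{<v}}$, then $\sigma\cup\{v\}\in X$.
\end{itemize}
We use induction on the number of faces, the void complex being the trivial case.

Let $\tau$ be the lexicographically first face of $X$, in the sense that for
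every other face $\sigma$ the least element of $\sigma\triangle\tau$ lies in
$\tau$. Let
\[
\eta=\{v\in\tau:\ f_v\notin\spn{\tau_{<v}}\}
\]
be its greedy basis. The vectors $f_v$, $v\in\eta$, are linearly independent, so
$|\eta|\leq d$ by (a).

\smallskip
\emph{The only maximal face containing $\eta$ is $\tau$.} Suppose that
$\sigma\neq\tau$ is a maximal face containing $\eta$, and let
$v=\min(\sigma\triangle\tau)$. Then $v\in\tau\setminus\sigma$, so $v\notin\eta$.
Hence $f_v\in\spn{\tau_{<v}}=\spn{\sigma_{<v}}$. By (b$'$) we get
$\sigma\cup\{v\}\in X$, contradicting the maximality of $\sigma$.

\smallskip
Thus an elementary $d$-collapse takes $X$ to
$X'=\{\sigma\in X:\eta\not\subset\sigma\}$, which clearly satisfies (a).

\smallskip
\emph{The complex $X'$ satisfies \textup{(b$'$)}.} Let $\sigma\in X'$ and
$f_v\in\spn{\sigma_{<v}}$, so that $\sigma\cup\{v\}\in X$. If this face was
deleted, then $\eta\subset\sigma\cup\{v\}\subset\tau$. Since
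$\eta\not\subset\sigma$, we must have $v\in\eta$. But
$f_v\in\spn{\sigma_{<v}}\subset\spn{\tau_{<v}}$, contrary to the definition of
$\eta$.

\smallskip
By induction $X'$ is $d$-collapsible, and therefore so is $X$.
\end{proof}

\section{Covers and intersecting families}\label{sec:hyp}

If $r=0$ or $p=0$, the complex in question is $\{\emptyset\}$, which is
$0$-collapsible. So let $r,p\geq1$. An empty edge belongs to no face of either
complex, and we discard it. Identify the ground set of $\cH$ with a set of real
numbers. For each $A\in\cH$, fix a tuple $x_A\in\RR^r$ whose set of entries is
$A$, repeating entries if $|A|<r$. Put
\[
R(x,y)=\prod_{i=1}^{r}\prod_{j=1}^{p}(x_i-y_j),\qquad f_A(y)=R(x_A,y).
\]
Then, for all $y\in\RR^p$,
\begin{equation}\label{eq:zero}
f_A(y)=0\iff A\cap\{y_1,\ldots,y_p\}\neq\emptyset.
\end{equation}
Each $f_A$ belongs to the space $W$ of real symmetric polynomials in $p$
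variables that have degree at most $r$ in each variable. The symmetrized monomials
with exponents $r\geq\lambda_1\geq\cdots\geq\lambda_p\geq0$ form a basis of $W$, so
\[
\dim W=\binom{r+p}{r}.
\]
We check the conditions of Theorem \ref{thm:span} for $V=\cH$ and the vectors
$f_A$.

\begin{proof}[Proof of Theorem \ref{thm:cov}]
By \eqref{eq:zero}, a family $\cF\subset\cH$ is a face of $\Cov_{\cH,p}$ exactly
when the polynomials $f_A$, $A\in\cF$, have a common zero $y\in\RR^p$. In that
case every polynomial in $\spn{\cF}$ vanishes at $y$. This gives (b). It also
shows that $\spn{\cF}$ does not contain the constant $1\in W$, which gives (a)
with $d=\binom{r+p}{r}-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Take $p=r$ and let $\cF\in\Int_{\cH}$. By \eqref{eq:zero}, every polynomial in
$\spn{\cF}$ vanishes at all the points $x_B$, $B\in\cF$. So if
$f_A\in\spn{\cF}$, then the nonempty edge $A$ meets every $B\in\cF$. This
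gives (b).

For (a), choose $A_1,\ldots,A_k\in\cF$ such that $f_{A_1},\ldots,f_{A_k}$ is a
basis of $\spn{\cF}$, and consider the linear map
\[
E:W\to\RR^k,\qquad E(g)=\bigl(g(x_{A_1}),\ldots,g(x_{A_k})\bigr).
\]
Its kernel contains $\spn{\cF}$, so it has dimension at least $k$. For each
$y\in\RR^r$, the polynomial $R(\,\cdot\,,y)$ lies in $W$, and $E$ sends it to
$(f_{A_1}(y),\ldots,f_{A_k}(y))$. These vectors span $\RR^k$, since a nonzero
vector orthogonal to all of them would give a linear dependence among the
$f_{A_i}$. Hence $E$ is onto, and
\[
\binom{2r}{r}=\dim W=\dim\ker E+k\geq 2k.
\]
This is (a) with $d=\frac12\binom{2r}{r}$.
\end{proof}

\section{Further applications}\label{sec:more}

A different choice of $R$ gives the better bound known for $r$-partite
hypergraphs.

\begin{theorem}[Lew \cite{lew}]
If $V_1,\ldots,V_r$ are disjoint sets and each edge of $\cH$ consists of one
element from each of them, then $\Int_{\cH}$ is $2^{r-1}$-collapsible.
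\end{theorem}

\begin{proof}
Let the $i$-th entry of $x_A$ be the element of $A\cap V_i$. Take
$R(x,y)=\prod_{i=1}^r(x_i-y_i)$, and let $W$ be the space of polynomials in $r$
variables of degree at most one in each. Again $f_A(x_B)=0$ exactly when $A$ meets
$B$, and $R$ belongs to $W$ as a function of either argument. So the proof of
Theorem \ref{thm:int} applies, now with $\dim W=2^r$.
\end{proof}

The argument of Section \ref{sec:span} also proves Lew's bound by configurations.

\begin{theorem}[Lew \cite{lew}]
Let $X$ be a simplicial complex. Suppose that $k\leq d$ whenever there are
vertices $v_1,\ldots,v_k$ and maximal faces $\sigma_1,\ldots,\sigma_{k+1}$ with
$v_i\notin\sigma_i$ for all $i\leq k$, and $v_i\in\sigma_j$ for all $i<j$. Then
$X$ is $d$-collapsible.
\end{theorem}

\begin{proof}
Say that a set $\rho$ \emph{forces} $v$ if every maximal face of the original
complex $X$ that contains $\rho$ also contains $v$. Repeat the proof of Theorem
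\ref{thm:span}, reading ``$\rho$ forces $v$'' for ``$f_v\in\spn{\rho}$''.
Condition (b$'$) holds at the start. The two italicized claims use only that the
relation persists when $\rho$ is enlarged, so they remain valid.

It remains to bound the size of $\eta=\{v_1<\cdots<v_k\}$. As $\tau_{<v_i}$ does
not force $v_i$, some maximal face $\sigma_i$ of $X$ contains
$v_1,\ldots,v_{i-1}$ but not $v_i$. Taking for $\sigma_{k+1}$ any maximal face of
$X$ containing $\tau$, we obtain $k\leq d$.
\end{proof}

\end{document}
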